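\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\alt}{\operatorname{Alt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\bx}{\mathbf x}
\newcommand{\eps}{\varepsilon}

\title[McDuff Factors from Amenable Permutation Actions]{Amenable Actions of Shift-similar and Houghton-like Groups Yield McDuff Factors}
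\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a countable group of permutations of an infinite set $X$ that contains the finitary alternating group $A_\infty(X)$. We prove that $\Gamma$ acts amenably on $X$ if and only if the inclusion $L(A_\infty(X))\subset L(\Gamma)$ absorbs the hyperfinite II$_1$ factor, and if and only if the Bernoulli action of $\Gamma$ on $[0,1)^X$ is stable. In particular, $L(\Gamma)$ is McDuff whenever the action is amenable. This strengthens a theorem of Bashwinger and DeBonis, who obtained property Gamma and suspected that the McDuff property could fail. We also remove their joint amenability hypothesis: if a countably infinite shift-similar group $G$ acts amenably on $\N$, then $L(G)$ and all the Houghton-like factors $L(H_n(G))$ are McDuff. When the group of germs of $\Gamma$ is not inner amenable, we show that amenability of the action, inner amenability, property Gamma and the McDuff property all coincide. A shift-similar example shows that they do not coincide in general. Finally, we extend a theorem of Kerr and Petrakos on topological full groups to actions of non-amenable groups with an amenable regular orbit.
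\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsubsection*{\textbf{Shift-Similar and Houghton-like Groups}}
Mallery and Zaremsky \cite{MZ} call a group $G\le\sym(\N)$ shift-similar if deleting one arrow from the diagram of an element of $G$, and then renumbering, always produces another element of $G$. Such a group can be combined with the Houghton group $H_n$ to form the Houghton-like group $H_n(G)$, which acts on the union $X_n$ of $n$ rays. The class is very large, since every countable permutation group on $\N$ has a countable shift-similar closure. Its infinite members all contain the finitely supported permutations. Hence they have infinite conjugacy classes (ICC), and their group von Neumann algebras are II$_1$ factors.

\subsubsection*{\textbf{From Property Gamma to the McDuff Property}}
A II$_1$ factor $M$ has \emph{property Gamma} \cite{MvN} if its central sequence algebra $M'\cap M^\omega$ is non-trivial. It is \emph{McDuff} \cite{McD} if this algebra is non-abelian, or equivalently if $M$ absorbs the hyperfinite II$_1$ factor $\mathcal R$. Property Gamma for $L(\Gamma)$ forces $\Gamma$ to be inner amenable \cite{Eff}. The converse fails \cite{Vaes}, even for finitely generated groups \cite{FG}.

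Bashwinger and DeBonis \cite{BD} studied these properties for countable groups $\Gamma$ of end-preserving permutations of $X_n$ that contain the finitely supported permutations. Their main result is that $L(\Gamma)$ has property Gamma if the germs of $\Gamma$ along some ray have an amenable near action on $\N$. By \cite[Theorem 3.12]{BD}, this hypothesis says exactly that $\Gamma$ acts amenably on $X_n$. Using Jolissaint's criterion \cite{Jol}, they obtain the McDuff property when the group of germs along some ray is itself amenable. For $H_n(G)$ that condition makes the whole group amenable. They leave open the problem of finding a non-trivial condition for $L(H_n(G))$ to be McDuff, and they suspect that an amenable action is not enough.

Our first theorem shows that it is enough, and that the rays play no role.

\begin{introthm}[Theorem \ref{thm:main}]\label{A}
Let $X$ be a countably infinite set and let $A_\infty(X)\le\Gamma\le\sym(X)$ be a countable group. Put $N=L(A_\infty(X))$ and $M=L(\Gamma)$. The following are equivalent.
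\begin{enumerate}
\item The action of $\Gamma$ on $X$ is amenable.
\item $M'\cap N^\omega\ne\C$.
\item $M'\cap N^\omega$ is non-abelian.
\item $(N\subset M)\cong(N\mathbin{\overline\otimes}\mathcal R\subset M\mathbin{\overline\otimes}\mathcal R)$.
\item The Bernoulli action of $\Gamma$ on $[0,1)^X$ is stable in the sense of Jones and Schmidt.
\end{enumerate}
In particular, if the action is amenable, then $L(\Gamma)$ is McDuff.
\end{introthm}

To obtain property Gamma for $L(H_n(G))$ with $n\ge2$, Bashwinger and DeBonis assume that $G$ and the shift $\sigma(j)=j+1$ preserve a common mean on $\N$. We show that the assumption on $\sigma$ is automatic. Both the hypothesis and the conclusion of their theorem on Houghton-like groups can therefore be improved.

\begin{introthm}[Theorem \ref{thm:joint} and Corollary \ref{cor:houghton}]\label{B}
Let $G\le\sym(\N)$ be a countably infinite shift-similar group that acts amenably on $\N$. Then $G$ and $\sigma$ act jointly amenably, and $L(G)$ and $L(H_n(G))$ are McDuff for every $n\ge1$.
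\end{introthm}

The central sequences of \cite{BD} come from summing all transpositions in a F\o lner set. Such a sum is central in the group algebra of the symmetric group of that set, so it gives no obvious second sequence. We use two F\o lner sets at different scales. The first is used to attach a label to each point $x\in X$: we sum only the transpositions that join $x$ to the F\o lner set. These sums are essentially Jucys--Murphy elements. In the ultrapower they become independent, non-atomic random variables, which $\Gamma$ permutes as it permutes $X$. Inside the second F\o lner set, we then permute the four points with the largest labels. These points are unlikely to lie near the boundary, so we obtain an almost central copy of the non-abelian group $\alt(4)$.

Several ingredients come from earlier work. The semicircle law for Jucys--Murphy elements is due to Biane \cite{Bia}, and Okounkov \cite{Oko} studied their joint moments. Kechris and Tsankov \cite{KT} related amenable actions to almost invariant sets in Bernoulli shifts. Kerr and Tucker-Drob \cite{KTD} used that relation to prove property Gamma for dynamical alternating groups. Kerr and Petrakos \cite{KP} reached the McDuff property for those groups, and for generalized wreath products with ICC base, by exploiting events of small trace in each tensor factor. The insensitivity of the largest label to small changes in a set is the principle behind min-wise hashing \cite{Bro}. The groups in Theorem \ref{A} are not wreath products \cite[Theorem 4.8]{BD}, and the new step here is to build the Bernoulli shift inside the ultrapower.

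\subsubsection*{\textbf{Non-amenable Actions}}
Theorem \ref{A} settles the question for central sequences that lie in $L(A_\infty(X))$. Any others must be visible in the group of germs $\Gamma/(\Gamma\cap S_\infty(X))$.

\begin{introthm}[Theorems \ref{thm:converse} and \ref{thm:example}]\label{C}
Let $\Gamma$ be as in Theorem \ref{A}. Suppose that its group of germs is not inner amenable, or that each of its elements has finite support or finitely many fixed points. Then amenability of the action, inner amenability of $\Gamma$, property Gamma for $L(\Gamma)$ and the McDuff property for $L(\Gamma)$ are equivalent.

On the other hand, there is a countable shift-similar group $G$ that acts non-amenably on $\N$ and for which $L(G)$ and all $L(H_n(G))$ are McDuff.
\end{introthm}

We do not obtain a criterion for $L(\Gamma)$ to be McDuff that covers all non-amenable actions.

\subsubsection*{\textbf{Topological Full Groups}}
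Our construction needs only large finite pieces of $A_\infty(X)$, so it also applies to groups acting on the Cantor set. A point is \emph{regular} for an action if every group element fixing it fixes a neighborhood of it pointwise.

\begin{introthm}[Theorem \ref{thm:cantor}]\label{D}
Let a countable group $H$ act on the Cantor set. Suppose that some regular point has an infinite orbit on which $H$ acts amenably. Then every ICC subgroup of the topological full group that contains the alternating group of the action yields a McDuff factor.
\end{introthm}

The case where $H$ is amenable and the orbit is free is \cite[Theorem 2.1]{KP}.

\subsection*{Structure of the Paper}
Section \ref{sec:background} records the criteria that we use for the McDuff property and for stability. Section \ref{sec:groups} recalls the groups and proves that joint amenability is automatic. Section \ref{sec:mcduff} proves Theorems \ref{A} and \ref{B}. Section \ref{sec:converse} proves the first half of Theorem \ref{C}. Section \ref{sec:examples} treats examples, including Theorem \ref{D} and the second half of Theorem \ref{C}.

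\section{Background on von Neumann Algebras}\label{sec:background}

We write $\lambda(g)$ for the canonical unitaries of $L(\Gamma)$, $\tr$ for its trace, and $\norm{y}_p=\tr(|y|^p)^{1/p}$. Fix a free ultrafilter $\omega$ on $\N$. The ultrapower $M^\omega$ consists of the bounded sequences in $M$, modulo those whose $2$-norms tend to $0$ along $\omega$. It is a von Neumann algebra with a faithful normal trace, and trace-preserving automorphisms of $M$ extend to it termwise.

The following is the relative form of McDuff's theorem \cite{McD}, which is the case $N=M$.

\begin{theorem}[Bisch \cite{Bis}]\label{thm:bisch}
Let $N\subset M$ be II$_1$ factors with separable predual. Then $M'\cap N^\omega$ is non-abelian if and only if $(N\subset M)\cong(N\mathbin{\overline\otimes}\mathcal R\subset M\mathbin{\overline\otimes}\mathcal R)$.
\end{theorem}

A free ergodic probability measure preserving action is \emph{stable} if its orbit equivalence relation is isomorphic to its own product with the ergodic hyperfinite relation of type II$_1$. We use the following form of the Jones--Schmidt criterion; see \cite[Theorem 3.4]{JS} and \cite[Section 2]{Kida}.

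\begin{theorem}[Jones--Schmidt]\label{thm:js}
A free ergodic probability measure preserving action of a countably infinite group $\Gamma$ on a standard probability space $(\Omega,\PP)$ is stable if and only if there are elements $T_m$ of its full group and measurable sets $D_m$ such that:
\begin{enumerate}
\item[(a)] $\PP(T_mD\triangle D)\to0$ for every measurable set $D$;
\item[(b)] $\PP\{\xi:gT_mg^{-1}\xi\ne T_m\xi\}\to0$ and $\PP(gD_m\triangle D_m)\to0$ for every $g\in\Gamma$;
\item[(c)] $\PP(T_mD_m\triangle D_m)\not\to0$.
\end{enumerate}
\end{theorem}

\section{Shift-similar and Houghton-like Groups}\label{sec:groups}

\subsection{Permutation Groups and Means}
Throughout, $X$ is countably infinite. The groups of finitely supported permutations and of finitely supported even permutations are $S_\infty(X)$ and $A_\infty(X)$. For a finite set $Y\subset X$, we regard its alternating group $\alt(Y)$ as a subgroup of $A_\infty(X)$. Every subgroup of $\sym(X)$ containing $A_\infty(X)$ is ICC \cite[Lemma 3.1]{BD}.

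A \emph{mean} is a finitely additive probability measure defined on all subsets. It is \emph{atomless} if it vanishes on finite sets. An action is \emph{amenable} if it preserves a mean. A mean preserved by a transitive action on an infinite set is atomless, and an atomless mean on $X$ is preserved by $S_\infty(X)$. A group is \emph{inner amenable} if its conjugation action preserves an atomless mean.

The next lemma is standard.

\begin{lemma}\label{lem:means}
Let $\Gamma$ act on $X$.
\begin{enumerate}
\item If $\Gamma$ preserves a mean on the collection of non-empty finite subsets of $X$, then it acts amenably on $X$.
\item Suppose that $\Gamma$ preserves an atomless mean on $X$. Let $K\subset\Gamma$ and $Y\subset X$ be finite, and let $\eps>0$. Then there are arbitrarily large finite sets $F\subset X\setminus Y$ with $|gF\triangle F|<\eps|F|$ for all $g\in K$.
\end{enumerate}
\end{lemma}
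\begin{proof}
For (1), if $\mu$ is the given mean, then $D\mapsto\int|D\cap F|/|F|\,d\mu(F)$ is an invariant mean on $X$.

For (2), the mean lies in the weak$^*$ closure of the finitely supported probability measures on $X\setminus Y$. Day's convexity argument gives such a measure $p$ with $\sum_{g\in K}\norm{gp-p}_1<\eps$. Some level set $F=\{p>t\}$ then satisfies $\sum_{g\in K}|gF\triangle F|<\eps|F|$. By enlarging $Y$ and repeating, we obtain any number of pairwise disjoint such sets. Their union satisfies the same inequality.
\end{proof}

If $\Gamma$ is countable, part (2) provides an \emph{escaping F\o lner sequence}. By this we mean finite sets $E_m$ such that $|E_m|\to\infty$, each point lies in only finitely many $E_m$, and $|gE_m\triangle E_m|/|E_m|\to0$ for every $g\in\Gamma$.

\subsection{Shift-similar and Houghton-like Groups}
For $g\in\sym(\N)$ and $i\in\N$, restrict $g$ to a bijection $\N\setminus\{i\}\to\N\setminus\{g(i)\}$ and identify both sets with $\N$ in increasing order. Call the resulting permutation $\psi_i(g)$. Then
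\begin{equation}\label{eq:psi}
\psi_i(g)(j)=\sigma^{-1}g\sigma(j)\qquad\text{for all sufficiently large }j.
\end{equation}
A group $G\le\sym(\N)$ is \emph{shift-similar} if $\psi_i(G)\subseteq G$ for all $i$. An infinite shift-similar group contains $S_\infty(\N)$ \cite[Theorem 3.12]{MZ}. The \emph{shift-similar closure} of a group is the smallest shift-similar group containing it. The closure of a countable group is countable.

Let $X_n=\{1,\dots,n\}\times\N$. By \cite[Theorem 3.10]{BD}, the Houghton-like group $H_n(G)$ consists of the permutations $h$ of $X_n$ for which there are $g_k\in G$ and integers $r_k,s_k\ge0$, with $\sum r_k=\sum s_k$, such that
\begin{equation}\label{eq:houghton}
h(k,j)=(k,\sigma^{r_k}g_k\sigma^{-s_k}(j))\qquad\text{for all $k$ and all sufficiently large }j.
\end{equation}
It contains $S_\infty(X_n)$, and it contains a copy of $G$ supported on each ray $\{k\}\times\N$.

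\subsection{Joint Amenability Is Automatic}

\begin{theorem}\label{thm:joint}
Let $G\le\sym(\N)$ be an infinite shift-similar group, and let $n\ge1$. The following are equivalent.
\begin{enumerate}
\item $G$ acts amenably on $\N$.
\item Some mean on $\N$ is invariant under both $G$ and $\sigma$.
\item $H_n(G)$ acts amenably on $X_n$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. The set $\mathcal K$ of $G$-invariant means is non-empty, convex and weak$^*$ compact. Its members are atomless because $S_\infty(\N)\le G$. Let $\mu\in\mathcal K$ and $g\in G$. By \eqref{eq:psi}, the maps $g\sigma$ and $\sigma\psi_1(g)$ agree outside a finite set. Since $\psi_1(g)\in G$, it follows that
\[
g_*\sigma_*\mu=\sigma_*\psi_1(g)_*\mu=\sigma_*\mu .
\]
Thus $\sigma_*$ is a continuous affine map of $\mathcal K$ into itself. It has a fixed point by the Markov--Kakutani theorem.

$(2)\Rightarrow(3)$. Place the mean on the first ray. It is atomless, so \eqref{eq:houghton} shows that it is $H_n(G)$-invariant.

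$(3)\Rightarrow(1)$. An invariant mean gives positive mass to some ray. Its normalized restriction to that ray is invariant under the copy of $G$ supported there.
\end{proof}

\section{McDuff Factors}\label{sec:mcduff}

This section proves the following theorem. Throughout it, $N=L(A_\infty(X))$.

\begin{theorem}[Theorem \ref{A}]\label{thm:main}
For a countable group $A_\infty(X)\le\Gamma\le\sym(X)$, conditions (1)--(5) of Theorem \ref{A} are equivalent.
\end{theorem}

Each $g\in\sym(X)$ induces a trace-preserving automorphism $\alpha_g$ of $L(S_\infty(X))$ by $\alpha_g(\lambda(s))=\lambda(gsg^{-1})$, and $\alpha_g(N)=N$. The main work is the next statement. We do not assume in it that the action is faithful, because Section \ref{sec:examples} needs this generality.

\begin{proposition}\label{prop:core}
Let a countable group $\Gamma$ act on $X$ preserving an atomless mean. For every finite $K\subset\Gamma$ and $\eps>0$, there are $v,w$ in the unit ball of $N$ such that
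\[
\norm{vw-wv}_2>1,\qquad \norm{\alpha_g(v)-v}_2<\eps,\qquad\norm{\alpha_g(w)-w}_2<\eps\qquad(g\in K).
\]
\end{proposition}

To prove it, we may replace $\Gamma$ by the group generated by $S_\infty(X)$ and the image of $\Gamma$ in $\sym(X)$. This group is countable and preserves the same mean. So in the next two subsections we assume that $S_\infty(X)\le\Gamma\le\sym(X)$, and we fix an escaping F\o lner sequence $(E_m)$.

\subsection{Independent Labels}
For $x\in X\setminus E_m$, define the self-adjoint element
\[
s_{m,x}=|E_m|^{-1/2}\sum_{i\in E_m}\lambda\big((x\ i)\big)\in L(S_\infty(X)).
\]
For the finitely many $m$ with $x\in E_m$, put $s_{m,x}=0$. The next two lemmas compute the limiting joint moments of these elements. They are in the spirit of \cite{Bia,Oko}, and we include proofs for completeness.

\begin{lemma}\label{lem:pairs}
Let $x_1,\dots,x_k,i_1,\dots,i_k\in X$, where no $x_p$ equals any $i_q$. Suppose that each value in the list $i_1,\dots,i_k$ occurs exactly twice, and call $\{p,q\}$ a \emph{pair} if $p\ne q$ and $i_p=i_q$. Then $(x_1\ i_1)\cdots(x_k\ i_k)=e$ if and only if both of the following hold:
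\begin{enumerate}
\item[(a)] $x_p=x_q$ for every pair $\{p,q\}$;
\item[(b)] there are no pairs $\{p,q\}$ and $\{p',q'\}$ with $p<p'<q<q'$ and $x_p=x_{p'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (a) and (b). By (a), transpositions with different values of $x_p$ have disjoint supports. So the word splits into commuting subwords, one for each value. By (b), the pairing on each subword is non-crossing, so the subword reduces to $e$ by repeatedly cancelling adjacent pairs.

Conversely, suppose that the product is trivial. So is its inverse, and we may therefore apply the transpositions from left to right. Choose a pair $p<q$ with $q-p$ minimal, and follow the point $i=i_p$. Step $p$ moves it to $x_p$, and only step $q$ can bring it back.

Suppose that $x_r=x_p$ for some $r$ with $p<r<q$. The first such step moves our point to $i_r$. By minimality, the partner of $r$ lies outside $[p,q]$. The point therefore stays at $i_r$ through step $q$ and never returns, which is a contradiction. Hence there is no such $r$, and the point is still at $x_p$ just before step $q$. This forces $x_q=x_p$.

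The transposition $(x_p\ i)$ now commutes with all the transpositions between positions $p$ and $q$, so we may delete these two positions. By induction, the remaining word satisfies (a) and (b). Any pair crossing $\{p,q\}$ has an endpoint $r$ between $p$ and $q$, and $x_r\ne x_p$. So the original word satisfies (a) and (b) as well.
\end{proof}

Let $\nu$ be the semicircle law on $[-2,2]$. Its $l$-th moment is the number of non-crossing pairings of $l$ points.

\begin{lemma}\label{lem:moments}
For $x_1,\dots,x_k\in X$, let $k_x$ be the number of indices $p$ with $x_p=x$. Then
\[
\lim_{m\to\infty}\tr(s_{m,x_1}\cdots s_{m,x_k})=\prod_{x\in X}\int t^{k_x}\,d\nu(t).
\]
\end{lemma}
\begin{proof}
For large $m$, no $x_p$ lies in $E_m$. The trace is then $|E_m|^{-k/2}$ times the number of tuples $(i_1,\dots,i_k)\in E_m^k$ with $(x_1\ i_1)\cdots(x_k\ i_k)=e$.

If some value occurs just once in the tuple, the product moves that point and is non-trivial. If every value occurs at least twice and some value occurs at least three times, there are at most $(k-1)/2$ distinct values. There are $O(|E_m|^{(k-1)/2})$ such tuples, so they do not affect the limit.

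Each remaining tuple defines a pairing of $\{1,\dots,k\}$, and each pairing comes from $(1+o(1))|E_m|^{k/2}$ tuples. By Lemma \ref{lem:pairs}, the pairings that contribute are obtained by choosing a non-crossing pairing of $\{p:x_p=x\}$ for each $x$. Their number is the stated product.
\end{proof}

\begin{proposition}\label{prop:labels}
There are commuting self-adjoint elements $a_x\in N^\omega$, for $x\in X$, which are independent and identically distributed with a non-atomic law, and which satisfy
\[
\alpha_g(a_x)=a_{gx}\qquad(g\in\Gamma,\ x\in X).
\]
\end{proposition}
\begin{proof}
The sequences $(s_{m,x})_m$ are unbounded in operator norm, so we truncate them. Let $f(t)=\max(-3,\min(t,3))$. For even $p\ge2$ and any $l\ge1$, we have $|t-f(t)|^p\le t^p(t/3)^{2l}$ for all real $t$. Lemma \ref{lem:moments} then gives
\[
\limsup_{m\to\infty}\norm{s_{m,x}-f(s_{m,x})}_p^p\le3^{-2l}\int t^{p+2l}\,d\nu(t)\le2^p(2/3)^{2l}.
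\]
Letting $l\to\infty$, we get
\begin{equation}\label{eq:trunc}
\norm{s_{m,x}-f(s_{m,x})}_p\to0\qquad\text{for every even }p\ge2.
\end{equation}

Put $b_x=(f(s_{m,x}))_m\in L(S_\infty(X))^\omega$. Each sequence $(\norm{s_{m,x}}_p)_m$ is bounded. So \eqref{eq:trunc} and H\"older's inequality show that the mixed moments of the $b_x$ are the limits in Lemma \ref{lem:moments}. These are the mixed moments of independent classical random variables with law $\nu$. In particular $\norm{b_xb_y-b_yb_x}_2=0$, so the $b_x$ commute. Since they are bounded, their moments determine their joint law, which is $\nu^X$.

Let $g\in\Gamma$ and $x\in X$. For large $m$, the point $gx$ lies in neither $E_m$ nor $gE_m$. Distinct transpositions are orthonormal, so
\[
\norm{\alpha_g(s_{m,x})-s_{m,gx}}_2^2=\frac{|gE_m\triangle E_m|}{|E_m|}\to0.
\]
Together with \eqref{eq:trunc}, this gives $\alpha_g(b_x)=b_{gx}$.

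Finally, set $a_x=b_x^2$. The element $f(s_{m,x})^2=\min(s_{m,x}^2,9)$ is a continuous function of $s_{m,x}^2$, which is a linear combination of even permutations. Hence $a_x\in N^\omega$. The other properties are inherited from the $b_x$.
\end{proof}

\subsection{Permuting the Largest Labels}
We treat the $a_x$ as random labels on $X$, and identify events with projections in the abelian algebra that they generate. Ties between labels have probability zero.

Let $F\subset X$ be finite with $|F|\ge4$. For an injection $\bx:\{1,2,3,4\}\to F$, let $p_{F,\bx}$ be the event that $\bx(j)$ carries the $j$-th largest label in $F$ for each $j=1,2,3,4$. For fixed $F$, these projections form a partition of unity. Proposition \ref{prop:labels} gives
\begin{equation}\label{eq:equiv}
\alpha_g(p_{F,\bx})=p_{gF,g\bx}\qquad(g\in\Gamma).
\end{equation}
For $\pi\in\alt(4)$, let $\pi_\bx\in A_\infty(X)$ send $\bx(j)$ to $\bx(\pi(j))$ and fix all other points. Define
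\[
u_F(\pi)=\sum_{\bx}\lambda(\pi_\bx)\,p_{F,\bx}\in N^\omega .
\]

\begin{lemma}\label{lem:rank}
Let $\pi,\pi'\in\alt(4)$ and $g\in\Gamma$.
\begin{enumerate}
\item $u_F(\pi)$ is unitary, $u_F(\pi')u_F(\pi)=u_F(\pi\pi')$, and $\tr(u_F(\pi))=0$ if $\pi\ne e$.
\item $\norm{\alpha_g(u_F(\pi))-u_F(\pi)}_2^2\le16\,|gF\triangle F|/|F|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The permutation $\pi_\bx$ preserves $F$, and $\pi_\bx\circ\bx=\bx\pi$. Since $\alpha_{\pi_\bx}$ is conjugation by $\lambda(\pi_\bx)$, equation \eqref{eq:equiv} gives
\begin{equation}\label{eq:move}
\lambda(\pi_\bx)\,p_{F,\bx}=p_{F,\bx\pi}\,\lambda(\pi_\bx).
\end{equation}
Thus $u_F(\pi)$ is a sum of partial isometries whose initial projections, and whose final projections, form partitions of unity. So it is unitary. By \eqref{eq:move} and the identity $\pi'_{\bx\pi}\pi_\bx=(\pi\pi')_\bx$, we have
\[
u_F(\pi')u_F(\pi)=\sum_\bx\lambda(\pi'_{\bx\pi}\pi_\bx)\,p_{F,\bx}=u_F(\pi\pi').
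\]
If $\pi\ne e$, then the initial and final projections of each summand are orthogonal, so each summand has trace zero.

(2) Since $g\pi_\bx g^{-1}=\pi_{g\bx}$, equation \eqref{eq:equiv} gives $\alpha_g(u_F(\pi))=u_{gF}(\pi)$. Let $q$ be the event that the four largest labels in $F\cup gF$ all occur in $F\cap gF$. On this event, $F$ and $gF$ have the same four top points in the same order. Hence $u_{gF}(\pi)q=u_F(\pi)q$, and
\[
\norm{u_{gF}(\pi)-u_F(\pi)}_2^2\le4\tr(1-q).
\]
For each $j$, the position of the $j$-th largest label is uniformly distributed on $F\cup gF$. Therefore $\tr(1-q)\le4|gF\triangle F|/|F\cup gF|$, and the estimate follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:core}]
Choose $F$ with $|F|\ge4$ and $16|gF\triangle F|<\eps^2|F|$ for all $g\in K$. Choose non-commuting $\pi,\pi'\in\alt(4)$. By Lemma \ref{lem:rank}, the commutator of $u_F(\pi)$ and $u_F(\pi')$ has $2$-norm $\sqrt2$, and each $\alpha_g$ with $g\in K$ moves these unitaries by less than $\eps$. Represent them by sequences $(v_m)$ and $(w_m)$ in the unit ball of $N$. We require only finitely many strict inequalities, and each of them holds for a set of indices belonging to $\omega$. So $v=v_m$ and $w=w_m$ work for some $m$.
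\end{proof}

\subsection{Stability of the Bernoulli Action}
Equip $\Omega=[0,1)^X$ with the product Lebesgue measure $\PP$, and let $\sym(X)$ act by $(g\xi)_{gx}=\xi_x$. For a countable group $A_\infty(X)\le\Gamma\le\sym(X)$, this action is essentially free because the coordinates are almost surely distinct. It is ergodic because $X$ is a single infinite orbit.

\begin{proposition}\label{prop:stable}
If such a group $\Gamma$ acts amenably on $X$, then its action on $\Omega$ is stable.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:means}, we can choose escaping F\o lner sequences $(F_m)$ and $(F'_m)$ with $F_m\cap F'_m=\emptyset$ and $|F_m|/|F'_m|\to0$. We can also arrange that, for each $g\in\Gamma$, the sets $F_m\cup gF_m$ and $F'_m\cup gF'_m$ are disjoint for large $m$. We drop the index $m$ and write $r=|F'|$.

Cut $[0,1)$ into $r$ half-open intervals of equal length. For $\xi\in\Omega$, let $J$ be the interval containing $\max_{x\in F}\xi_x$. Put
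\[
P=\{x\in F:\xi_x\in J\},\qquad P'=\{x\in F':\xi_x\in J\},
\]
and let $B$ be the event that $|P|=1$ and $|P'|=2$. The two largest of $l\ge2$ independent uniform variables are within $1/r$ of each other with probability $1-(1-1/r)^l\le l/r$. Hence $\PP(|P|=1)\to1$. Given the coordinates in $F$, the variable $|P'|$ is binomial with parameters $r$ and $1/r$. So $\PP(B)\to\frac12\exp(-1)$.

For $\xi\in B$, write $P\cup P'=\{x_1,x_2,x_3\}$ with $\xi_{x_1}>\xi_{x_2}>\xi_{x_3}$, and set $T\xi=(x_1\ x_2\ x_3)\xi$. Outside $B$, set $T\xi=\xi$. The map $T$ only permutes coordinates that lie in $J$, so it preserves $J$, $P$, $P'$ and $B$. It replaces the ordered list $(x_1,x_2,x_3)$ by $(x_2,x_3,x_1)$, which defines the same $3$-cycle. Thus $T^3$ is the identity, and $T$ belongs to the full group.

Let $D=\{\xi\in B:x_1\in F\}$. The sets $D$, $TD$ and $T^2D$ partition $B$. Hence $\PP(TD\triangle D)=\frac23\PP(B)$, which gives condition (c) of Theorem \ref{thm:js}. Any set depending on finitely many coordinates is $T$-invariant for large $m$, which gives (a).

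For (b), observe that $gTg^{-1}$ and $gD$ are defined by the same rules, starting from $(gF,gF')$ in place of $(F,F')$. The two constructions produce the same sets $P$ and $P'$ unless one of the following occurs:
\begin{itemize}
\item the largest coordinate in $F\cup gF$ is at a point of $F\triangle gF$;
\item the two largest coordinates in $F\cup gF$ are within $1/r$ of each other;
\item some coordinate in $F'\triangle gF'$ lies in $J$.
\end{itemize}
For large $m$, these events have probabilities at most $|F\triangle gF|/|F|$, $2|F|/r$ and $|F'\triangle gF'|/r$, respectively. All three bounds tend to zero, so (b) holds.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$(1)\Rightarrow(3)$. An invariant mean is atomless because $A_\infty(X)\le\Gamma$. Apply Proposition \ref{prop:core} to an increasing sequence of finite sets exhausting $\Gamma$, with $\eps\to0$. On $N$, the automorphism $\alpha_g$ is conjugation by $\lambda(g)\in M$. We obtain two non-commuting elements of $N^\omega$ that commute with $\lambda(\Gamma)$, and hence with $M$.

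$(3)\Leftrightarrow(4)$ is Theorem \ref{thm:bisch}, and $(3)\Rightarrow(2)$ is immediate.

$(2)\Rightarrow(1)$. There are $y_m\in N$ with $\tr(y_m)=0$, $\norm{y_m}_2=1$ and $\lim_\omega\norm{\alpha_g(y_m)-y_m}_2=0$ for every $g\in\Gamma$. The squared moduli of the Fourier coefficients of $y_m$ form a probability measure $p_m$ on $A_\infty(X)\setminus\{e\}$. By the Cauchy--Schwarz inequality, conjugation by $g$ moves $p_m$ by at most $2\norm{\alpha_g(y_m)-y_m}_2$ in the $\ell^1$-norm. So $\lim_\omega p_m$ is a $\Gamma$-invariant mean. Push it forward by the equivariant map that sends a permutation to its support, and apply Lemma \ref{lem:means}(1).

$(1)\Rightarrow(5)$ is Proposition \ref{prop:stable}.

$(5)\Rightarrow(1)$. This follows from \cite{KT}; here is the argument. By Theorem \ref{thm:js}, there are almost invariant sets whose measures are bounded away from $0$ and $1$. So $L^2(\Omega)\ominus\C$ has almost invariant unit vectors. This space is the orthogonal sum, over the non-empty finite sets $F\subset X$, of the spaces $\bigotimes_{x\in F}(L^2[0,1)\ominus\C)$. The group permutes the summands as it permutes the sets $F$. As above, the squared norms of the components yield an invariant mean on the non-empty finite sets, and Lemma \ref{lem:means}(1) applies.
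\end{proof}

\begin{corollary}[Theorem \ref{B}]\label{cor:houghton}
If a countably infinite shift-similar group $G$ acts amenably on $\N$, then $L(G)$ and $L(H_n(G))$ are McDuff for every $n\ge1$.
\end{corollary}
\begin{proof}
The groups $G$ and $H_n(G)$ are countable and contain the finitely supported permutations of $\N$ and $X_n$, respectively. Both actions are amenable by Theorem \ref{thm:joint}, so Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark}
In \cite[Theorem 4.1]{BD}, the group $\Gamma$ is only required to be ICC, but the proof uses transpositions as elements of $\Gamma$. We have therefore read that theorem with the hypothesis $S_\infty(X_n)\le\Gamma$. Some such hypothesis is necessary. The free group $\F_2$ acts faithfully on the disjoint union of a residual chain of its finite quotients, and these quotients form an escaping F\o lner sequence. However, $L(\F_2)$ does not have property Gamma \cite{MvN}.
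\end{remark}

\section{Non-amenable Actions and Inner Amenability}\label{sec:converse}

Let $A_\infty(X)\le\Gamma\le\sym(X)$ be countable. Write $\Gamma_x$ for the stabilizer of $x$, and put $\Gamma_{\mathrm{fin}}=\Gamma\cap S_\infty(X)$. The group of germs is $Q=\Gamma/\Gamma_{\mathrm{fin}}$. The following proposition locates the conjugation invariant means when the action is not amenable. Similar arguments appear in \cite{VV} for Bernoulli crossed products, and convolutions of invariant means are used in \cite{TD}.

\begin{proposition}\label{prop:locate}
Suppose that $\Gamma$ does not act amenably on $X$, and let $\mu$ be an atomless conjugation invariant mean on $\Gamma$. Then:
\begin{enumerate}
\item $\mu(\Gamma_x)=1$ for every $x\in X$;
\item $\mu$ vanishes on $\Gamma_{\mathrm{fin}}$ and on the set of elements with finitely many fixed points;
\item the image of $\mu$ on $Q$ is atomless.
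\end{enumerate}
\end{proposition}
\begin{proof}
(1) Suppose that $\mu(\Gamma\setminus\Gamma_x)>0$. Restrict $\mu$ to this set, normalize it, and push it forward by $g\mapsto gx$. The result is a $\Gamma_x$-invariant mean on $X\setminus\{x\}$. It is atomless, since $\Gamma_x$ is transitive on that set. As a mean on $X$, it is therefore also invariant under $A_\infty(X)$. Since $\Gamma=A_\infty(X)\Gamma_x$, the action is amenable, which is a contradiction.

(2) Consider the set of elements with finite non-empty support, and the set of elements with finite non-empty fixed point set. Each is conjugation invariant and maps equivariantly to the non-empty finite subsets of $X$. By Lemma \ref{lem:means}(1), both have mass zero. The identity has mass zero, and by (1) so does the set of elements without fixed points.

(3) Define a mean on $\Gamma$ by $\mu'(D)=\int\mu(gD)\,d\mu(g)$. It is atomless because $\mu$ is. For $h\in\Gamma$, we have
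\[
\mu'(hDh^{-1})=\int\mu(h^{-1}ghD)\,d\mu(g)=\mu'(D).
\]
So (2) applies to $\mu'$. For each coset $C$ of $\Gamma_{\mathrm{fin}}$, it gives $\mu(C)^2\le\mu'(\Gamma_{\mathrm{fin}})=0$.
\end{proof}

\begin{theorem}[Theorem \ref{C}]\label{thm:converse}
Suppose that $Q$ is not inner amenable, or that every element of $\Gamma$ has finite support or finitely many fixed points. The following are equivalent.
\begin{enumerate}
\item $\Gamma$ acts amenably on $X$.
\item $L(\Gamma)$ is McDuff.
\item $L(\Gamma)$ has property Gamma.
\item $\Gamma$ is inner amenable.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{thm:main} gives $(1)\Rightarrow(2)$. The implication $(2)\Rightarrow(3)$ is immediate, and $(3)\Rightarrow(4)$ is Effros's theorem \cite{Eff}. Suppose that (4) holds and (1) fails. By Proposition \ref{prop:locate}(3), $Q$ is inner amenable. By Proposition \ref{prop:locate}(2), some element has both infinite support and infinitely many fixed points. This contradicts the hypothesis.
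\end{proof}

For example, let a countably infinite group $\Lambda$ act on itself by translation. The lampshuffler group $S_\infty(\Lambda)\rtimes\Lambda$ satisfies the second hypothesis. It is therefore inner amenable only when $\Lambda$ is amenable.

\section{Examples}\label{sec:examples}

\subsection{Residually Finite Groups and Wobbling Groups}
The two main families of examples in \cite{BD} consist of McDuff factors. Part (1) below answers the question left open at the end of \cite[Section 6]{BD}.

\begin{corollary}
Let $G$ be one of the following groups.
\begin{enumerate}
\item The shift-similar closure of a countably infinite residually finite group, embedded in $\sym(\N)$ through its action on the disjoint union of a residual chain of finite quotients.
\item The shift-similar closure of a countably infinite subgroup of a shift-similar wobbling group $W(\N,d)$, where $(\N,d)$ is an amenable metric space.
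\end{enumerate}
Then $L(G)$ and $L(H_n(G))$ are McDuff for every $n\ge1$.
\end{corollary}
\begin{proof}
In (1), we use the enumeration from the proof of \cite[Theorem 6.1]{BD}, which sends the quotients to consecutive intervals. That theorem shows that $G$ acts amenably. In (2), $G$ is a subgroup of $W(\N,d)$, which acts amenably by \cite[Lemma 7.1]{BD}. In both cases Corollary \ref{cor:houghton} applies.
\end{proof}

\subsection{Topological Full Groups}
We first give a local version of our main result. If $\Gamma$ acts on $X$, $g\in\Gamma$ and $s\in A_\infty(X)$, we write $s^g$ for the permutation $x\mapsto gsg^{-1}x$.

\begin{proposition}\label{prop:local}
Let a countable ICC group $\Gamma$ act on $X$ preserving an atomless mean. Suppose that for all finite sets $K\subset\Gamma$ and $Y\subset X$ with $e\in K$, there is an injective homomorphism $\iota:\alt(KY)\to\Gamma$ such that
\begin{equation}\label{eq:local}
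g\,\iota(s)\,g^{-1}=\iota(s^g)\qquad(g\in K,\ s\in\alt(Y)).
\end{equation}
Then $L(\Gamma)$ is McDuff.
\end{proposition}
\begin{proof}
Given $K$ and $\eps$, take $v$ and $w$ from Proposition \ref{prop:core}. Replace them by their conditional expectations onto $L(\alt(Y))$. If the finite set $Y$ is large enough, the strict inequalities still hold. The map $\iota$ extends to a trace-preserving embedding $L(\alt(KY))\to L(\Gamma)$. By \eqref{eq:local}, we have $\lambda(g)\iota(v)\lambda(g)^*=\iota(\alpha_g(v))$ for $g\in K$, and likewise for $w$. So the contractions $\iota(v)$ and $\iota(w)$ commute with $\lambda(K)$ up to $\eps$ in $2$-norm, while their own commutator has $2$-norm greater than $1$. Letting $K$ increase to $\Gamma$ and $\eps\to0$, we obtain two non-commuting central sequences.
\end{proof}

Let a countable group $H$ act on the Cantor set $\mathfrak C$. The \emph{topological full group} $[[H]]$ consists of the homeomorphisms that agree locally with elements of $H$. It is countable. The \emph{alternating group} $\mathsf A(H)\le[[H]]$ is generated by the elements of order three that cyclically permute three disjoint clopen sets by means of elements of $H$, and fix all other points \cite{Nek,KP}.

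\begin{theorem}[Theorem \ref{D}]\label{thm:cantor}
Let $z\in\mathfrak C$ be a regular point whose orbit $X=Hz$ is infinite, and suppose that $H$ acts amenably on $X$. If $\mathsf A(H)\le\Gamma\le[[H]]$ is ICC, then $L(\Gamma)$ is McDuff.
\end{theorem}
\begin{proof}
An $H$-invariant mean on $X$ is atomless. It is also $\Gamma$-invariant, because each element of $\Gamma$ agrees with elements of $H$ on the pieces of a finite partition.

Let $K$ and $Y$ be as in Proposition \ref{prop:local}. For each $y\in KY$, choose $h_y\in H$ with $h_yz=y$. If $g\in K$ and $y\in Y$, then $h_{gy}^{-1}gh_y$ fixes $z$ and agrees near $z$ with an element of $H$. By regularity, it fixes a neighborhood of $z$ pointwise. We can therefore choose a clopen neighborhood $B$ of $z$ such that the sets $h_yB$, for $y\in KY$, are pairwise disjoint, and
\[
gh_yb=h_{gy}b\qquad(g\in K,\ y\in Y,\ b\in B).
\]
For $s\in\alt(KY)$, let $\iota(s)$ send $h_yb$ to $h_{s(y)}b$ for $y\in KY$ and $b\in B$, and fix all other points. This is an injective homomorphism. It sends $3$-cycles to generators of $\mathsf A(H)$, so its image lies in $\Gamma$. The displayed identity gives \eqref{eq:local}, and Proposition \ref{prop:local} applies.
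\end{proof}

\subsection{A Non-amenable Action with McDuff Factors}
We finish by showing that the converse of Corollary \ref{cor:houghton} is false. In particular, the hypotheses of Theorem \ref{thm:converse} cannot be dropped.

\begin{theorem}[Theorem \ref{C}]\label{thm:example}
There is a countably infinite shift-similar group $G$ that acts non-amenably on $\N$, such that $L(G)$ and $L(H_n(G))$ are McDuff for every $n\ge1$.
\end{theorem}
\begin{proof}
Partition $\N$ into intervals $I_{w,k}$, indexed by $(w,k)\in\F_2\times\N$, with $|I_{w,k}|=2k+1$. List the points of $I_{w,k}$ in increasing order as $[w,k,j]$, for $-k\le j\le k$.

Let $f$ be a bijection between cofinite subsets of $\N$. Say that $f$ has \emph{type} $(\gamma,d)\in\F_2\times\Z$ if for each $j\in\Z$ there is $k_0$ such that
\[
f[w,k,j]=[\gamma w,k,j+d]\qquad(k\ge k_0,\ w\in\F_2).
\]
The type is unique when it exists, and it is unaffected by changing $f$ on a finite set. Types multiply under composition and are inverted under inversion. The shift $\sigma$ has type $(e,1)$. By \eqref{eq:psi}, the permutations of $\N$ with type in $\F_2\times\{0\}$ therefore form a shift-similar group $W$.

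The group $W$ contains the copy of $\F_2$ that acts by $\gamma[w,k,j]=[\gamma w,k,j]$. For $k\in\N$ and $s\in\sym(\{-k,\dots,k\})$, define $\iota_k(s)$ by
\[
\iota_k(s)[w,k,j]=[w,k,s(j)]\qquad(w\in\F_2,\ |j|\le k),
\]
and let it fix the intervals $I_{w,k'}$ with $k'\ne k$ pointwise. It has type $(e,0)$, so it lies in $W$. Let $G\le W$ be the shift-similar closure of the group generated by $\F_2$ and all the $\iota_k(s)$. Then $G$ is countable. Its action is not amenable, since it contains a free action of $\F_2$.

Let $\Gamma$ be $G$ or $H_n(G)$. In the second case, identify $\N$ with the first ray, and $G$ with its copy on that ray. By \eqref{eq:houghton}, each $h\in\Gamma$ has a type $(\gamma(h),d(h))$ on $\N$, and $d:\Gamma\to\Z$ is a homomorphism. Let $\Gamma$ act on $X=\Z$ by $h\cdot j=j+d(h)$. This action preserves any translation invariant mean, and such a mean is atomless.

Fix finite sets $K\subset\Gamma$ and $Y\subset\Z$ with $e\in K$. For $k$ large enough, $KY\subset\{-k,\dots,k\}$ and
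\[
h[w,k,j]=[\gamma(h)w,k,h\cdot j]\qquad(h\in K,\ j\in Y,\ w\in\F_2).
\]
Since $\iota_k(s)$ acts in the same way for every $w$, it follows that $h\iota_k(s)h^{-1}=\iota_k(s^h)$ for $h\in K$ and $s\in\alt(Y)$. Thus the restriction of $\iota_k$ to $\alt(KY)$ satisfies \eqref{eq:local}. The group $\Gamma$ is ICC, so $L(\Gamma)$ is McDuff by Proposition \ref{prop:local}.
\end{proof}

\begin{thebibliography}{KTD23}

\bibitem[BD26]{BD} E. Bashwinger and P. DeBonis, \emph{Property Gamma and McDuff factors from shift-similar and Houghton-like groups}, arXiv:2611.09227 (2026).

\bibitem[Bia95]{Bia} P. Biane, \emph{Permutation model for semi-circular systems and quantum random walks}, Pacific J. Math. \textbf{171} (1995), 373--387.

\bibitem[Bis90]{Bis} D. Bisch, \emph{On the existence of central sequences in subfactors}, Trans. Amer. Math. Soc. \textbf{321} (1990), 117--128.

\bibitem[Bro97]{Bro} A. Z. Broder, \emph{On the resemblance and containment of documents}, Compression and Complexity of Sequences 1997, IEEE, 21--29.

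\bibitem[Eff75]{Eff} E. G. Effros, \emph{Property $\Gamma$ and inner amenability}, Proc. Amer. Math. Soc. \textbf{47} (1975), 483--486.

\bibitem[Jol98]{Jol} P. Jolissaint, \emph{Central sequences in the factor associated with Thompson's group $F$}, Ann. Inst. Fourier \textbf{48} (1998), 1093--1106.

\bibitem[JS87]{JS} V. F. R. Jones and K. Schmidt, \emph{Asymptotically invariant sequences and approximate finiteness}, Amer. J. Math. \textbf{109} (1987), 91--114.

\bibitem[KT08]{KT} A. S. Kechris and T. Tsankov, \emph{Amenable actions and almost invariant sets}, Proc. Amer. Math. Soc. \textbf{136} (2008), 687--697.

\bibitem[KP25]{KP} D. Kerr and S. Petrakos, \emph{McDuff factors from amenable actions and dynamical alternating groups}, Groups Geom. Dyn. (2025); arXiv:2311.08192.

\bibitem[KTD23]{KTD} D. Kerr and R. Tucker-Drob, \emph{Dynamical alternating groups, stability, property Gamma, and inner amenability}, Ann. Sci. \'Ec. Norm. Sup\'er. (2023); arXiv:1902.04131.

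\bibitem[Kid15]{Kida} Y. Kida, \emph{Stability in orbit equivalence for Baumslag--Solitar groups and Vaes groups}, Groups Geom. Dyn. (2015); arXiv:1205.5123.

\bibitem[MZ25]{MZ} B. Mallery and M. C. B. Zaremsky, \emph{Houghton-like groups from ``shift-similar'' groups}, J. Comb. Algebra (2025).

\bibitem[McD70]{McD} D. McDuff, \emph{Central sequences and the hyperfinite factor}, Proc. London Math. Soc. (3) \textbf{21} (1970), 443--461.

\bibitem[MvN43]{MvN} F. J. Murray and J. von Neumann, \emph{On rings of operators IV}, Ann. of Math. (2) \textbf{44} (1943), 716--808.

\bibitem[Nek19]{Nek} V. Nekrashevych, \emph{Simple groups of dynamical origin}, Ergodic Theory Dynam. Systems \textbf{39} (2019), 707--732.

\bibitem[Oko00]{Oko} A. Okounkov, \emph{Random matrices and random permutations}, Int. Math. Res. Not. (2000), no.~20, 1043--1095.

\bibitem[Pre26]{FG} \emph{A finitely generated inner amenable group whose von Neumann algebra does not have property Gamma}, preprint, arXiv:2612.12414 (2026).

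\bibitem[TD20]{TD} R. Tucker-Drob, \emph{Invariant means and the structure of inner amenable groups}, Duke Math. J. \textbf{169} (2020), 2571--2628.

\bibitem[Vae12]{Vaes} S. Vaes, \emph{An inner amenable group whose von Neumann algebra does not have property Gamma}, Acta Math. \textbf{208} (2012), 389--394.

\bibitem[VV15]{VV} S. Vaes and P. Verraedt, \emph{Classification of type III Bernoulli crossed products}, Adv. Math. \textbf{281} (2015), 296--332.

\end{thebibliography}

\end{document}
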